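\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{properties}[theorem]{Properties}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\et}{\text{\rm\'et}}
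\newcommand{\ket}{\text{\rm k\'et}}
\newcommand{\letale}{\text{\rm l\'et}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The logarithmic arc-topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce the arc-topology for fs log schemes and prove that its covers are exactly the morphisms of universal descent for log \'etale cohomology, with arbitrary torsion coefficients over an arbitrary base. We also determine the morphisms of universal effective descent, and prove the two conjectures of Opdan, Park, and {\O}stv{\ae}r on log $h$-differential forms.
\end{abstract}
\maketitle

\tableofcontents

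\section{Introduction}

Our aim is to determine the morphisms of fine and saturated (fs) log schemes along which log \'etale cohomology descends. Opdan, Park, and {\O}stv{\ae}r defined the log $h$- and $v$-topologies and proved the following \cite[Theorem 4.10]{OPO}. If $S$ is a scheme with trivial log structure and $G$ is a torsion \'etale sheaf on $S$, then $X\mapsto R\Gamma_\letale(X,G|_X)$ satisfies log $v$-descent over $S$. Park has since proved log cdh-descent over noetherian bases, for coefficient rings killed by an invertible integer \cite[\S7]{Park}. The theorem of \cite{OPO} excludes sheaves with monodromy along the log structure. It also leaves open whether a finer topology would work, and whether the sheaves themselves can be glued.

For schemes these questions have been answered. Descent along proper surjections goes back to \cite[Expos\'e Vbis]{SGA4}, and the $v$-topology comes from the work of Rydh \cite{Rydh} and Bhatt--Scholze \cite{BS}. Bhatt and Mathew \cite{BM} showed that it is enough to lift valuation rings of rank at most one: \'etale cohomology and constructible complexes descend along arc-covers. Gabber showed that all \'etale sheaves descend along universal submersions, see \cite[Theorem 1.5]{HS}. We use both results.

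Section~\ref{sec:covers} defines log arc-covers by lifting log valuation rings whose ring has rank at most one. Theorem~\ref{thm:criterion} reduces descent along these covers to four kinds of morphisms. The reduction makes a morphism integral, then saturated, and then splits off its strict part. This strategy is taken from the proof of \cite[Theorem 4.10]{OPO}.

In Section~\ref{sec:etale} we prove our main result, Theorem~\ref{thm:main}. For \emph{every} fs log scheme $S$ and \emph{every} bounded below complex $K$ of torsion sheaves on $S_\letale$, the functor
\[
(\alpha\colon X\to S)\longmapsto R\Gamma_\letale(X,\alpha^*K)
\]
is a log arc-sheaf. There is no noetherian hypothesis and no condition on the residue characteristics. The topology cannot be refined, since a morphism of universal descent for a single constant sheaf $\Z/n$ is already a log arc-cover. Constructible complexes descend effectively along the same covers. Theorem~\ref{thm:effective} shows that the category of all sheaves, and the bounded below derived category of torsion sheaves, descend universally along $f$ if and only if $f$ is universally submersive. This includes all log $v$-covers.

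In Section~\ref{sec:forms} we work over a field $k$ of characteristic $0$ and prove Conjectures 4.17 and 4.18 of \cite{OPO}. Theorem~\ref{thm:forms} states that $R\Gamma_\lh(-,\Omega^q_\lh)$ is a $(\P^m,\P^{m-1})$-invariant log arc-sheaf, and that
\[
R\Gamma(X,\Omega^q)\simeq R\Gamma_\lh(X,\Omega^q_\lh)
\]
for log smooth $X$. This extends the theorem of Huber and J\"order \cite{HJ} to log schemes. An obstacle noted in \cite[Remark 4.19]{OPO} is that a log point has no log smooth cover. We therefore construct the sheaf directly from the values of forms at points. The key step is a computation on valuation rings, Lemma~\ref{lem:valuation}, which shows that cohomology relative to a closed subscheme depends only on the log structure of the open complement. For forms on valuation rings without log structure, compare Huber--Kelly \cite{HK}.

\subsection*{Convention}
Except for spectra of log valuation rings, all log schemes are fs, quasi-compact and quasi-separated (qcqs), and have Zariski log structures. Fiber products are formed in the fs category. All schemes are qcqs, and $\ul X$ is the scheme underlying $X$. A morphism is proper, surjective, or submersive if its underlying morphism is. The word ``universally'' refers to base change in fs log schemes. We follow \cite{Ogus} for log geometry.

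\section{Log arc-covers for fs log schemes}\label{sec:covers}

In this section we define log arc-covers and give a criterion for descent along them.

Let $\A_P$ be the spectrum of the log ring $P\to\Z[P]$, and for a sharp fs monoid $P$ let $\pt_P$ be its origin. Suppose $X$ has a chart by a sharp fs monoid $P$. For $u=a-b\in P^\gp$, the \emph{elementary blow-up} $X_u\to X$ is the log blow-up along the ideal $(a,b)$. It represents the condition that locally $u$ or $-u$ lies in the log structure. A \emph{root cover} of $X$ is the base change of the map $\A_P\to\A_P$ induced by multiplication by some $m\geq1$. It is finite, Kummer, and surjective.

\begin{properties}\label{facts}
We use the following facts about a morphism $f\colon Y\to X$.
\begin{enumerate}[(i)]
\item If $f$ is exact, for instance integral or Kummer, then for any $X'\to X$ the map $\ul{Y\times_XX'}\to\ul Y\times_{\ul X}\ul{X'}$ is finite and surjective \cite[Proposition 2.2.2]{Nak1}, \cite[\S III.2.2]{Ogus}. Thus exact surjections are universally surjective. If $f$ is saturated, this map is an isomorphism.
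\item Log blow-ups are proper, universally surjective, log \'etale monomorphisms \cite[\S III.2.6]{Ogus}.
\item If $X$ has a sharp chart $P$, then $f$ becomes integral over the log blow-up along some nonempty ideal of $P$ \cite[Theorem 1.1]{FKato}, \cite[Theorem III.2.6.7]{Ogus}.
\item If $X$ has a sharp chart and $f$ is integral, then $f$ becomes saturated over some root cover \cite[Theorem I.4.9.1]{Ogus}.
\end{enumerate}
\end{properties}

A map $V\to W$ of valuation rings is an \emph{extension} if it is injective and local. A morphism of schemes $Y\to X$ is an \emph{arc-cover} if every $\Spec V\to X$, with $V$ a valuation ring of rank $\leq1$, lifts to $Y$ after an extension $V\to W$. One can always take $W$ of rank $\leq 1$, see the proof of \cite[Proposition 2.1]{BM}. By \cite[Lemma 2.4]{BM}, the arc-covers are the surjections with the following property:
\begin{equation}\label{eq:arc}
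\text{for $V$ of rank one over $X$, the generic fiber of $Y_V$ is not closed in $Y_V$.}
\end{equation}

A \emph{log valuation ring} $(V,P)$ consists of a valuation ring $V$, a valuative monoid $P$, and a homomorphism $\alpha\colon P\to(V,\times)$ with $\alpha^{-1}(V^*)\cong V^*$. A morphism $(V,P)\to(W,Q)$ is an \emph{extension} if $V\to W$ is one \cite[\S2]{OPO}.

\begin{definition}
A morphism $f\colon Y\to X$ is a \emph{log arc-cover} if every $\Spec(V,P)\to X$, where $(V,P)$ is a log valuation ring and $V$ has rank $\leq1$, lifts to $Y$ after an extension $(V,P)\to(W,Q)$. The \emph{log arc-topology} is generated by the finite families whose disjoint union is a log arc-cover.
\end{definition}

Omitting the condition on the rank gives the log $v$-covers of \cite{OPO}. The next lemma is a variant of \cite[Theorem 2.15]{OPO}.

\begin{lemma}\label{lem:dominate}
Let $V$ be a valuation ring with algebraically closed fraction field $K$. Every homomorphism $M\to(V,\times)$ from an integral monoid factors through a log valuation ring $(V,P)$.
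\end{lemma}
\begin{proof}
The associated log structure $M_K$ on $K$ is integral. As $K^*$ is divisible, $M_K\cong K^*\times\ol M_K$. The sharp monoid $\ol M_K$ is dominated by a valuative monoid \cite[\S I.2.4]{Ogus}. Hence it maps to a totally ordered group $G$ so that nonzero elements become positive. Put
\[
P=\{(a,\gamma)\in K^*\times G:\ \gamma>0,\text{ or }\gamma=0\text{ and }a\in V\}.
\]
Send $(a,\gamma)$ to $a$ if $\gamma=0$, and to $0$ otherwise. Then $(V,P)$ is a log valuation ring, and $M\to K^*\times G$ lands in $P$.
\end{proof}

\begin{proposition}\label{prop:arc}
A morphism $f\colon Y\to X$ is a log arc-cover if and only if every base change of $f$ is an arc-cover on underlying schemes.
\end{proposition}
\begin{proof}
Valuative monoids are saturated, so log arc-covers are stable under base change. Let $f$ be one, and let $\Spec V\to\ul X$ be given with $V$ of rank $\leq1$. We may assume the fraction field is algebraically closed. Apply Lemma~\ref{lem:dominate} to the stalk of $\cM_X$ at the image of the closed point. This gives $\Spec(V,P)\to X$, which lifts after an extension. So $\ul f$ is an arc-cover.

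Conversely, let $\Spec(V,P)\to X$ be given with $V$ of rank $\leq1$. It factors through an open subscheme with a sharp chart. Since $P$ is valuative, it lifts to every log blow-up of that subscheme. By Properties~\ref{facts}(iii) we may assume $f$ is integral. Choose an extension $V\to W$ and a lift $\Spec W\to\ul Y$, where $W$ has algebraically closed fraction field. Let $x$ and $y$ be the images of the closed point in $X$ and $Y$. The monoid $\cM_{Y,y}\oplus_{\cM_{X,x}}P$ is integral and maps to $W$. Lemma~\ref{lem:dominate} factors this map through a log valuation ring $(W,Q)$, which gives the lift.
\end{proof}

\begin{remark}\label{rem:chain}
Log $v$-covers are the universally subtrusive morphisms \cite[Theorem 3.23]{OPO}, and log $h$-covers are the finitely presented ones. Together with \eqref{eq:arc} this gives
\[
\text{log $h$-cover}\Rightarrow\text{log $v$-cover}\Rightarrow\text{universally submersive}\Rightarrow\text{log arc-cover}.
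\]
The last two implications cannot be reversed, even for trivial log structures; see \cite[Example 1.3]{BM} and Gabber's example in \cite[\S2]{HS}. Every proper universally surjective morphism is a log $v$-cover.
\end{remark}

\begin{lemma}\label{lem:finitetype}
An arc-cover of schemes $f\colon Y\to X$ of finite type is universally submersive.
\end{lemma}
\begin{proof}
The hypothesis is stable under base change, so it suffices to show that $f$ is submersive. Let $Z\subset X$ have closed preimage. Then $Z$ is pro-constructible, and we must show that it is stable under specialization. Suppose it is not. Pull back to a valuation ring whose generic point lies in $Z$ and whose closed point does not. Then divide by the largest prime in $Z$, which exists as $Z$ is quasi-compact. Now $X=\Spec V$, where $V$ is not a field, and $Z$ is the generic point $\eta$.

By generic flatness \cite[Tag 052A]{Stacks}, $f$ is faithfully flat and finitely presented over $D(a)$ for some nonzero nonunit $a$. It is submersive there, so $\eta$ is closed in $D(a)$ and $D(a)=\{\eta\}$. The localization of $V$ at $\sqrt{aV}$ then has rank one and violates \eqref{eq:arc}.
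\end{proof}

Let $\cF$ be a presheaf on log schemes over $S$ with values in an $\infty$-category with limits. Write $f_n\colon Y_n\to X$ for the terms of the \v Cech nerve of $f\colon Y\to X$. We say that $f$ satisfies \emph{$\cF$-descent} if $\cF(X)\simeq\lim\cF(Y_\bullet)$, and \emph{universal $\cF$-descent} if the same holds for all its base changes. The morphisms of universal $\cF$-descent are closed under composition, and include $f$ whenever they include some composite $fg$ \cite[Lemma 3.4]{BM}. We call $\cF$ a \emph{log arc-sheaf} if it takes finite disjoint unions to products and all log arc-covers satisfy $\cF$-descent.

\begin{theorem}[Criterion for descent]\label{thm:criterion}
Let $\cE$ be the class of arc-covers of schemes, or the class of universal submersions of schemes. Suppose that $\cF$ takes finite disjoint unions to products, and that the following satisfy universal $\cF$-descent:
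\begin{enumerate}[(a)]
\item strict morphisms whose underlying morphism is in $\cE$;
\item elementary blow-ups;
\item root covers;
\item saturated morphisms whose underlying morphism is an isomorphism.
\end{enumerate}
If every base change of $f\colon Y\to X$ has underlying morphism in $\cE$, then $f$ satisfies universal $\cF$-descent.
\end{theorem}
\begin{proof}
We may replace $f$ by its base change along any morphism of universal $\cF$-descent. By (a), we may therefore work Zariski locally on $X$. The log blow-up along an ideal $(a_1,\dots,a_n)$ of a chart is refined by the fiber product of the $X_{a_i-a_j}$, so it satisfies universal $\cF$-descent by (b). By (c) and Properties~\ref{facts}(iii),(iv), we may now assume that $f$ is saturated. In the factorization $Y\to\ul Y\times_{\ul X}X\to X$, the first morphism is of type (d) and the second is of type (a).
\end{proof}

The morphisms of types (b), (c), and (d) are all proper and universally surjective.

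\section{Examples of log arc-sheaves}

In this section we apply Theorem~\ref{thm:criterion} to log \'etale sheaves and to log differential forms.

\subsection{Log \'etale cohomology}\label{sec:etale}

The site $X_\letale$ consists of the qcqs log \'etale log schemes over $X$. As in \cite{OPO}, its coverings are the finite universally surjective families. Hu and Schimpf \cite{HuS} explain why infinite families need care, and show that the results of \cite{Nak2} hold for the resulting quasi-compact topology. Direct images commute with filtered colimits of sheaves. If $X$ has trivial log structure, then $X_\letale$ is its \'etale site.

For a commutative ring $\Lambda$, let $\cD^+_\tor(X,\Lambda)$ be the derived $\infty$-category of bounded below complexes of $\Lambda$-modules on $X_\letale$ with torsion cohomology sheaves. For finite $\Lambda$, a sheaf of $\Lambda$-modules is \emph{constructible} if it is a compact object of the category of such sheaves. Equivalently, it is built by finite colimits from the sheaves $\Lambda[W]$ with $W\in X_\letale$. Let $\cD^b_c(X,\Lambda)$ be the full subcategory of bounded complexes with constructible cohomology.

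We need two theorems of Fujiwara, Kato, and Nakayama.
\begin{enumerate}[(N1)]
\item If $f$ is proper, then $Rf_*$ on $\cD^+_\tor$ commutes with every base change of fs log schemes \cite[Theorem 6.1]{Nak2}.
\item For a bounded below torsion complex $K$ on the Kummer \'etale site, we have $R\Gamma_\ket(X,K)\simeq R\Gamma_\letale(X,K)$ \cite[Proposition 5.4(2)]{Nak2}. In particular, $H^0_\letale(X,\Z/n)$ is the group of locally constant functions $X\to\Z/n$.
\end{enumerate}

\begin{theorem}[Log arc-descent for log \'etale cohomology]\label{thm:main}
The following conditions on a morphism $f\colon Y\to X$ are equivalent.
\begin{enumerate}[(i)]
\item $f$ is a log arc-cover.
\item For every $X'\to X$ and every $K\in\cD^+_\tor(X',\Z)$, the base change of $f$ to $X'$ satisfies descent for $T\mapsto R\Gamma_\letale(T,K|_T)$.
\item For some $n>1$, $f$ satisfies universal $R\Gamma_\letale(-,\Z/n)$-descent.
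\item For every finite $\Lambda$, $f$ satisfies universal $\cD^b_c(-,\Lambda)$-descent.
\end{enumerate}
In particular, $R\Gamma_\letale(-,K)$ is a log arc-sheaf over $S$ for every fs log scheme $S$ and every $K\in\cD^+_\tor(S,\Z)$.
\end{theorem}

\begin{theorem}[Effective descent]\label{thm:effective}
The following conditions on a morphism $f\colon Y\to X$ are equivalent.
\begin{enumerate}[(i)]
\item $f$ is universally submersive.
\item For every $\Lambda$, $f$ satisfies universal $\cD^+_\tor(-,\Lambda)$-descent.
\item $f$ satisfies universal descent for the categories of log \'etale sheaves of sets.
\end{enumerate}
\end{theorem}

We prepare the proofs with three lemmas. Fix $\Lambda$ and write $\cD=\cD^+_\tor(-,\Lambda)$. A morphism $f$ gives an adjunction
\[
\Phi_f\colon\cD(X)\rightleftarrows\lim\cD(Y_\bullet)\colon\Psi_f,
\qquad \Psi_f(K_\bullet)=\Tot Rf_{\bullet*}K_\bullet .
\]
The complexes $K_n$ are uniformly bounded below. In any bounded range of degrees the totalization is therefore a finite limit, and so it commutes with pullback. If $\Phi_f$ is fully faithful, evaluating the unit on $X$ shows that $f$ satisfies $R\Gamma_\letale(-,K)$-descent for all $K\in\cD(X)$. In that case the image of $\Phi_f$ is closed under extensions and under uniformly bounded below filtered colimits. Hence
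\begin{equation}\label{eq:devissage}
\text{$K_\bullet$ lies in the image of $\Phi_f$ if each $\mathcal H^i(K_\bullet)$ does.}
\end{equation}

The first lemma follows the classical argument of \cite[Expos\'e Vbis]{SGA4}.

\begin{lemma}\label{lem:proper}
If $f$ is proper and universally surjective, then $\Phi_f$ is an equivalence.
\end{lemma}
\begin{proof}
We first show that $f^*$ is conservative. Since it is exact, it suffices to show that a section $s$ of a sheaf over $U\in X_\letale$ vanishes if $f^*s=0$. The locus where $s=0$ is a subobject of $U$ whose pullback is all of $U\times_XY$. So there is $W\to U$ in $X_\letale$ such that $s|_W=0$ and $W\times_XY\to U\times_XY$ is universally surjective. Then $W\to U$ is universally surjective, and $s=0$.

By (N1), the unit and the counit of the adjunction commute with base change along $f$. After this base change $f$ has a section, so both become invertible. Pullback along $f$, and along $Y\times_XY\to Y$, is conservative. So both were invertible already.
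\end{proof}

\begin{lemma}\label{lem:strict}
Let $f$ be strict. If $\ul f$ is an arc-cover, then $\Phi_f$ is fully faithful. If $\ul f$ is a universal submersion, then $\Phi_f$ is an equivalence.
\end{lemma}
\begin{proof}
Assume first that the log structures are trivial. \'Etale cohomology with coefficients in a torsion sheaf satisfies arc-descent \cite[Theorem 5.4]{BM}. So the unit is invertible on sheaves, and by truncation on all of $\cD(X)$. \'Etale sheaves of sets form a stack for universal submersions \cite[Theorem 1.5]{HS}. (That paper works over $\Z[1/\ell]$, but this statement is Zariski local.) The second claim follows from this and \eqref{eq:devissage}.

In general, let $U\in X_\letale$, let $T\to X$ be strict, and put $T_U=T\times_XU$. Define
\[
R_U\colon\cD(T)\to\cD(\ul{T_U}),\qquad K\mapsto R\rho_*(K|_{T_U}),
\]
where $\rho\colon T_U\to\ul{T_U}$ forgets the log structure. The morphism $\rho$ is proper. By (N1), $R_U$ commutes with pullback along strict morphisms $T'\to T$. It also commutes with direct images and with totalizations. As $f$ is strict, $\ul{(Y_\bullet)_U}$ is the \v Cech nerve of the base change $g$ of $\ul f$ to $\ul U$. So $R_U$ carries the unit and the counit for $f$ to those for $g$.

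It remains to see that the functors $R_U$ are jointly conservative for fixed $T$. Apply Kato's chart criterion \cite[Theorem 3.5]{Kato} to charts $P$ pulled back from open subschemes $X_0\subset X$. It shows that every object of $T_\letale$ is covered by objects $W$ that are strict \'etale over some $T_U$. Here $U=X_0[1/n]\times_{\A_P}\A_Q$, where $n$ kills the kernel and cokernel of $P^\gp\to Q^\gp$. For such $W$ we have $R\Gamma_\letale(W,K)=R\Gamma_\et(\ul W,R_UK)$. So $K=0$ if all $R_UK$ vanish.
\end{proof}

\begin{lemma}\label{lem:constructible}
Let $\Lambda$ be finite. Suppose that $f$ is proper and universally surjective, or that $f$ is strict and $\ul f$ is an arc-cover. Then $f$ satisfies $\cD^b_c(-,\Lambda)$-descent.
\end{lemma}
\begin{proof}
In both cases $\Phi_f$ is fully faithful. A sheaf $F$ on $X$ is constructible if $f^*F$ is. Indeed, $\Hom(F,-)$ is then the equalizer of the functors $\Hom(f_n^*F,f_n^*-)$ for $n=0,1$, which commute with filtered colimits. By \eqref{eq:devissage}, it remains to show that descent data on constructible sheaves are effective. In the proper case this is Lemma~\ref{lem:proper}.

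For the strict case, let $T=\lim T_\lambda$ be a cofiltered limit, with affine transition maps, of log schemes strict over $X$. The sheaves $\Lambda[W]$, for $W$ as in the previous proof, are compact generators on $T_\letale$. Each $W$ comes from some $W_\lambda$ over $T_\lambda$. For a sheaf $F$ on $T_\lambda$ we have $\Gamma(W,F)=\colim_\mu\Gamma(W_\mu,F)$, because this holds for schemes and $R_U$ commutes with strict pullback. It follows that the category of constructible sheaves on $T$ is the colimit of those on the $T_\lambda$.

Now write $Y=\lim Y_\lambda$ in this way, with $Y_\lambda$ finitely presented over $X$ \cite[Tag 09MV]{Stacks}. Applying the above to $Y_0$, $Y_1$, and $Y_2$, we see that a constructible descent datum for $f$ comes from one for some $Y_\lambda\to X$. The underlying morphism of $Y_\lambda\to X$ is an arc-cover, since $\ul f$ factors through it. It is a universal submersion by Lemma~\ref{lem:finitetype}, so Lemma~\ref{lem:strict} applies.
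\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i), and use Proposition~\ref{prop:arc} and Theorem~\ref{thm:criterion}. Lemmas~\ref{lem:proper} and \ref{lem:strict} give (ii), and Lemma~\ref{lem:constructible} gives (iv). Clearly (ii) implies (iii). Each of (iii) and (iv) implies that for some $n>1$ and every base change $Y'\to X'$ of $f$, the diagram
\[
H^0_\letale(X',\Z/n)\to H^0_\letale(Y',\Z/n)\rightrightarrows H^0_\letale(Y'\times_{X'}Y',\Z/n)
\]
is an equalizer. For (iv), use $H^0_\letale(-,\Lambda)=\Hom(\Lambda,\Lambda)$ with $\Lambda=\Z/n$.

We deduce (i) from this property. If $\ul{X'}$ is the spectrum of a field, then $Y'$ must be nonempty. So $f$ is universally surjective. Let $\ul{X'}$ be the spectrum of a valuation ring of rank one, and suppose that the generic fiber of $Y'$ is closed. Its characteristic function is then locally constant and lies in the equalizer. It is not constant, although $X'$ is connected, a contradiction. So all base changes of $f$ satisfy \eqref{eq:arc}, and Proposition~\ref{prop:arc} gives (i).
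\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:effective}]
Condition (i) implies (ii) by Theorem~\ref{thm:criterion} and Lemmas~\ref{lem:proper} and \ref{lem:strict}.

Assume (ii). Then sheaves of $\F_2$-vector spaces descend, and so do sheaves of $\F_2$-coalgebras. A sheaf of sets $F$ is the sheaf of group-like sections of the coalgebra $\F_2[F]$, as one checks on stalks. Forming $\F_2[F]$ and taking group-like sections both commute with pullback. So sheaves of sets form a retract of sheaves of coalgebras, compatibly with pullback, and (iii) follows.

Assume (iii). A base change of $f$ to a log point cannot be empty, so $f$ is universally surjective. As (iii) is stable under base change, it suffices to show that $f$ is submersive. Let $A\subset X$ be a subset such that $B=f^{-1}(A)$ is open. Regard $B$ as a subobject of the final sheaf on $Y_\letale$. Its two pullbacks to $Y_1$ agree, so $B=f^*C$ for a subobject $C$ of the final sheaf on $X_\letale$.

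Fix $x\in A$ and a quasi-compact open $B_0\subset B$ containing $f^{-1}(x)$. Since $f^*C=B$, there is $W\in X_\letale$ such that $C(W)\neq\emptyset$ and $W\times_XB_0\to B_0$ is universally surjective. The map $W\times_XY\to Y$ lands in $B$, so $W\to X$ lands in $A$. After shrinking $X$ around $x$, choose a log blow-up $\pi\colon X'\to X$ such that $W'=W\times_XX'\to X'$ is integral. An integral log \'etale morphism is flat \cite[Corollary 4.5]{Kato}, so the image of $W'$ is open. It contains $\pi^{-1}(x)$, because $f$ and $W\times_XB_0\to B_0$ are universally surjective. As $\pi$ is proper and surjective, the image of $W$ contains a neighborhood of $x$. Hence $A$ is open.
\end{proof}

\begin{corollary}
For every fs log scheme $S$ and every bounded below torsion complex $K$ on $S_\ket$, the functor $X\mapsto R\Gamma_\ket(X,K|_X)$ is a log arc-sheaf over $S$.
\end{corollary}
\begin{proof}
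Combine Theorem~\ref{thm:main} with (N2).
\end{proof}

\subsection{Logarithmic differentials in characteristic 0}\label{sec:forms}

From now on we work over a field $k$ of characteristic $0$. Let $\Omega^q$ be the presheaf $X\mapsto\Gamma(X,\Omega^q_{X/k})$ of log differential forms, and let $\Omega^q_\lh$ be its log $h$-sheafification. We call $X$ \emph{basic} if it is affine and has a strict smooth morphism to $\A_{\N^s}\times\pt_{\N^c}$ for some $s,c\geq0$.

\begin{theorem}\label{thm:forms}
Let $q\geq0$.
\begin{enumerate}[(i)]
\item $R\Gamma_\lh(-,\Omega^q_\lh)$ is a log arc-sheaf.
\item If $X$ is log smooth over $k$, or basic, then $R\Gamma(X,\Omega^q)\to R\Gamma_\lh(X,\Omega^q_\lh)$ is a quasi-isomorphism.
\item For every $X$ and $m\geq1$, pullback gives a quasi-isomorphism
\[
R\Gamma_\lh(X,\Omega^q_\lh)\simeq R\Gamma_\lh(X\times(\P^m,\P^{m-1}),\Omega^q_\lh).
\]
\end{enumerate}
\end{theorem}

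Part (iii) is \cite[Conjecture 4.17]{OPO}; it extends from qcqs to arbitrary $X$ by Zariski descent. Part (ii) contains \cite[Conjecture 4.18]{OPO}.

A presheaf on $T$-schemes is \emph{finitary} if it takes cofiltered limits with affine transition maps to colimits. A valuation ring is \emph{aic} if its fraction field is algebraically closed. The $h$-topology on schemes is generated by the finitely presented $v$-covers.

\begin{properties}\label{hfacts}
For (i) and (ii) below, see \cite[\S6]{Rydh}, \cite[\S2]{BS}, \cite[\S3]{BM}, and \cite{GK}.
\begin{enumerate}[(i)]
\item If $J$ is a finitary presheaf of $k$-vector spaces, then the cohomology $R\Gamma_h(-,J)$ of its $h$-sheafification is finitary. Its value on an aic valuation ring $V$ is $J(V)$. These values form a conservative family of stalks.
\item A finitary $h$-sheaf $\cF$ with values in $\cD(k)^{\geq0}$ is a $v$-sheaf. In particular it is insensitive to nilpotents. It takes abstract blow-up squares to cartesian squares.
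\item Over an affine base, such an $\cF$ is an arc-sheaf if the natural map $\cF(V)\to\cF(V_\fp)\times_{\cF(\kappa(\fp))}\cF(V/\fp)$ is an equivalence for all aic valuation rings $V$ and primes $\fp$ \cite[Theorem 4.1]{BM}.
\item If $T$ is a smooth $k$-scheme, then $R\Gamma(T,\Omega^q)\simeq R\Gamma_h(T,\Omega^q)$ \cite[Theorem 3.6, Corollary 6.5]{HJ}.
\end{enumerate}
\end{properties}

For a point $x$ of a log scheme, let $\Omega^q(x)$ denote the $q$-forms on $\Spec\kappa(x)$ with the induced log structure. It is the $q$-th exterior power of
\[
\Omega^1(x)=\bigl(\Omega^1_{\kappa(x)/k}\oplus(\kappa(x)\otimes\cM_x^\gp)\bigr)\big/\bigl(dv/v-1\otimes v:\ v\in\cO_x^*\bigr).
\]
We write $\dlog n$ for the class of $1\otimes n$. There is an exact sequence
\begin{equation}\label{eq:point}
0\to\Omega^1_{\kappa(x)/k}\to\Omega^1(x)\to\kappa(x)\otimes\ol\cM_x^\gp\to0 .
\end{equation}

\begin{definition}
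A \emph{pair} $(T,U)$ is a $k$-scheme $T$ together with a quasi-compact open $U\subset T$ and an fs log structure on $U$. A morphism $(T',U')\to(T,U)$ is a morphism $g\colon T'\to T$ with $g^{-1}(U)=U'$, together with a homomorphism $g^{-1}\cM_U^\gp\to\cM_{U'}^\gp$ extending the one on units. Let
\[
J^q(T,U)\subset\prod_{x\in U}\Omega^q(x)
\]
be the subgroup generated by the \emph{symbols} $a\dlog n_1\wedge\dots\wedge\dlog n_q$. Here $n_i\in\Gamma(U,\cM_U^\gp)$, and $a\in\Gamma(T,\cO)$ vanishes at all points outside $U$. Every $T$-scheme inherits the structure of a pair, so $J^q$ is a presheaf on $T$-schemes. We put
\[
E^q(T,U)=R\Gamma_h(T,J^q).
\]
For a log scheme $X$ we write $J^q(X)=J^q(\ul X,X)$ and $E^q(X)=E^q(\ul X,X)$.
\end{definition}

Both $J^q$ and $E^q$ are functorial for morphisms of pairs. Such morphisms only involve the groups $\cM^\gp$, like the virtual morphisms of Howell \cite{Howell} and Dupont--Panzer--Pym \cite{DPP}. The sheaf $\Omega^q_{X/k}$ is locally generated by symbols. Evaluation at points thus maps $\Omega^q$ to the Zariski sheafification of $J^q$, and gives natural maps
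\[
\Omega^q(X)\to R\Gamma(X,\Omega^q)\to E^q(X).
\]

The presheaf $J^q$ on $T$-schemes is finitary. Indeed, let $T'=\lim T_\lambda$. Every symbol on $T'$ comes from some $T_\lambda$. Suppose a sum of symbols $\omega$ on $T_\lambda$ vanishes on $T'$, and let $N\subset U_\lambda$ be the set of points where $\omega$ vanishes. The field $\kappa(x)$ is the colimit of the coordinate rings of the finitely presented affine subschemes through $x$, so $N$ is ind-constructible. By \eqref{eq:point} and separability, the maps $\Omega^q(x)\to\Omega^q(x')$ for $x'\in U'$ over $x$ are injective. Hence $U'$ maps into $N$, and by compactness so does some $U_\mu$. Thus Properties~\ref{hfacts} apply to $E^q$.

\begin{lemma}\label{lem:valuation}
Let $X$ be a log scheme with $\ul X=\Spec V$ for an aic valuation ring $V$. Let $t\in V$, $\fp=\sqrt{tV}$, and $U=D(t)$, and let $Z\subset X$ be the strict closed subscheme defined by $\fp$. Extension by zero gives an exact sequence
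\[
0\to J^q(\ul X,U)\to J^q(X)\to J^q(Z)\to0 .
\]
\end{lemma}
\begin{proof}
We may assume that $t$ is a nonzero nonunit, so that $\fp$ is prime. Symbols on $Z$ lift to $X$, as $X$ is local. Over any local ring, ordinary $1$-forms are sums of symbols, because $dr$ equals $r\dlog r$ or $(1+r)\dlog(1+r)$.

We show that a symbol $a\dlog n_1\wedge\dots\wedge\dlog n_q$ of $(\ul X,U)$, extended by zero, lies in $J^q(X)$. This is clear for $q=0$. Otherwise write $a=b^q$ with $b\in\fp$. As $J^*(X)$ is a ring, it suffices to treat $b\dlog n$ with $b\neq 0$. The ring $V[1/t]$ is local, so $\Gamma(U,\cM^\gp)$ is generated by $\Gamma(X,\cM^\gp)$ and by the elements $s\in V$ that divide a power of $t$. For $n\in\Gamma(X,\cM^\gp)$ there is nothing to prove. An element $s$ as above divides some $b^N$. Choose $r\in V$ with $r^{2N}=s$. Then $r^2$ divides $b$, so $b=rc$ with $c\in\fp$. On $U$ we have
\[
b\dlog s=2Nc\,dr .
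\]
The right side lies in $J^1(X)$ and vanishes on $Z$, as required.

Conversely, let $\omega\in J^q(X)$ vanish on $Z$. Choose $m_1,\dots,m_e\in\cM_\fp^\gp$ lifting a basis of $\ol\cM_\fp^\gp$. On $\Spec V_\fp$, which contains $U$, we can write
\[
\omega=\sum_{I\subset\{1,\dots,e\}}\omega_I\wedge\bigwedge_{i\in I}\dlog m_i,\qquad\omega_I\in\Omega^*_{V_\fp/k}.
\]
Since $\omega$ vanishes at $\fp$, \eqref{eq:point} shows that each $\omega_I$ maps to zero in $\Omega^*_{\kappa(\fp)/k}$. So $\omega_I$ lies in the ideal generated by $\fp V_\fp=\fp$ and $d\fp$.

The group $J^*(\ul X,U)$ is stable under multiplication by $V_\fp$ and by all $\dlog n$ with $n\in\Gamma(U,\cM^\gp)$. Hence it is stable under multiplication by $\Omega^*_{V_\fp/k}$ and by the $\dlog m_i$. It contains $\fp$, so it remains to show that it contains $da$ for $a\in\fp$. One of $a$ and $a+t$ is a unit in $V[1/t]$. Accordingly, $da$ equals $a\dlog a$ or $(a+t)\dlog(a+t)-t\dlog t$ on $U$.
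\end{proof}

\begin{proposition}\label{prop:localization}
\begin{enumerate}[(i)]
\item Let $Z\subset X$ be a finitely presented strict closed subscheme with complement $U$. There is a fiber sequence
\[
E^q(\ul X,U)\to E^q(X)\to E^q(Z),
\]
natural for pullback of $Z$ along morphisms of log schemes.
\item Let $(T,U)$ be a pair of finite type, and let $T'\to T$ be proper and an isomorphism over $U$. Then $E^q(T,U)\simeq E^q(T',U)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), regard $J^q(\ul X,U)$ and $J^q(X)$ as subgroups of $\prod_{x\in X}\Omega^q(x)$, and likewise over every $\ul X$-scheme. Their sum is a finitary presheaf, by the argument given for $J^q$. By Lemma~\ref{lem:valuation}, it has the same $h$-sheafification as $J^q(X)$. This defines the first map, and the composite vanishes on the level of sheaves. All three terms define finitary $h$-sheaves on $\ul X$-schemes, so we may assume $\ul X=\Spec V$ with $V$ aic. Then $Z$ is defined by one element $t$, and its reduction is empty or the spectrum of an aic valuation ring. So the claim is Lemma~\ref{lem:valuation}.

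Part (ii) follows from the abstract blow-up square, since $J^q$ vanishes on schemes over $T\setminus U$.
\end{proof}

\begin{proposition}\label{prop:basic}
If $X$ is Zariski locally basic, then $R\Gamma(X,\Omega^q)\simeq E^q(X)$.
\end{proposition}
\begin{proof}
We may assume $X$ is basic. For any $X$ we have
\[
J^q(X\times\pt_\N)=J^q(X)\oplus J^{q-1}(X)\wedge\dlog e,
\]
where $e$ generates $\N$. The same decomposition holds for $E^q$ and $\Omega^q$. So the claim for $X$ and all $q$ implies the claim for $X\times\pt_\N$, and we may assume $c=0$. We use induction on $s$.

Let $s=0$. On smooth schemes $\Omega^q$ is torsion free, so it is the Zariski sheafification of $J^q$. Every scheme of finite type has a smooth $h$-cover, so $\Omega^q$ and $J^q$ have the same $h$-sheafification. Now apply Properties~\ref{hfacts}(iv).

Let $s>0$. Let $X_1$ be $\ul X$ with the log structure given by the first $s-1$ coordinates. Let $Z_1\subset X_1$ be the zero locus of the last coordinate. Its preimage in $X$ is $Z=Z_1\times\pt_\N$, and $X\setminus Z=X_1\setminus Z_1$. By Proposition~\ref{prop:localization}(i), the square
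\[
\begin{array}{ccc}
E^q(X_1)&\longrightarrow&E^q(X)\\
\downarrow&&\downarrow\\
E^q(Z_1)&\longrightarrow&E^q(Z)
\end{array}
\]
is cartesian. The same square for $\Omega^q$ is homotopy cartesian, because both rows are injective and the residue identifies both cokernels with $\Omega^{q-1}(Z_1)$. The claim holds for $X_1$, $Z_1$, and $Z$ by induction, hence for $X$.
\end{proof}

\begin{proposition}\label{prop:Edescent}
The presheaf $E^q$ on log schemes over $k$ is a log arc-sheaf.
\end{proposition}
\begin{proof}
We check the four cases of Theorem~\ref{thm:criterion}. As $E^q$ is a Zariski sheaf, we may work locally on the target $X$.

\emph{(a) Strict arc-covers.} We use Properties~\ref{hfacts}(iii). Let $V$ be an aic valuation ring over $\ul X$, and let $\fp$ be a prime. The maps $J^q(V)\to J^q(V/\fp)$ and $J^q(V_\fp)\to J^q(\kappa(\fp))$ are surjective. By Lemma~\ref{lem:valuation} and finitariness, their kernels are the colimits over $t\in\fp$ of $J^q(\Spec V,D(t))$ and $J^q(\Spec V_\fp,D(t))$. These groups coincide, since $V[1/t]=V_\fp[1/t]$ and $\sqrt{tV}=\sqrt{tV_\fp}$.

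\emph{(b) Elementary blow-ups.} These are monomorphisms, and their base changes are locally of the same form. So we must show $E^q(X)\simeq E^q(X_u)$. By finitariness we may assume $X$ is of finite type. We use noetherian induction on $X$, which we may take to be reduced and nonempty. Put $T=\ul X$.

There is a nonempty open $U\subset X$ isomorphic to $\ul U\times\pt_Q$ for a sharp fs monoid $Q$. After shrinking $U$, the section $u$ agrees there up to a unit with some $u_0\in Q^\gp$. Then $U_u=\ul U\times B$, where $B=(\pt_Q)_{u_0}$. By induction and Proposition~\ref{prop:localization}(i), it suffices to show that $E^q(T,U)\simeq E^q(\ul{X_u},U_u)$.

The proper $T$-schemes $\ul{X_u}$ and $T\times\ul B$ agree over $U$. Both are dominated by the closure of $\ul{U_u}$ in their fiber product. By Proposition~\ref{prop:localization}(ii) we may replace $(\ul{X_u},U_u)$ by $(T\times\ul B,\ul U\times B)$. Applying Proposition~\ref{prop:localization}(i) again, it is now enough to prove
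\begin{equation}\label{eq:constant}
E^q(T\times\pt_Q)\simeq E^q(T\times B)
\end{equation}
for all schemes $T$ of finite type. Both sides are coconnective $h$-sheaves in $T$, so we may assume $T$ is smooth and affine.

If $u_0$ or $-u_0$ lies in $Q$, then $B=\pt_Q$. Otherwise we may take $u_0$ primitive and extend it to a basis $u_0,\dots,u_r$ of $Q^\gp$. The hyperplane $u_0=0$ cuts the dual cone of $Q$ into two chambers. So the reduction of $B$ is the toric curve of their common wall, which is $\P^1$ with coordinate $u_0$. As pairs, we have
\[
\pt_Q\cong\pt_{\N^{r+1}},\qquad B_{\mathrm{red}}\cong(\P^1,0+\infty)\times\pt_{\N^r}.
\]
The log cotangent sheaf of $(\P^1,0+\infty)$ is free on $\dlog u_0$, and $R\Gamma(\P^1,\cO)=k$. By Proposition~\ref{prop:basic}, both sides of \eqref{eq:constant} are therefore the module
\[
\textstyle\bigwedge^q\bigl(\Omega^1(T)\oplus\bigoplus_{i=0}^r\cO(T)\dlog u_i\bigr)
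\]
in degree $0$. The map between them is the identity on symbols. This proves \eqref{eq:constant}.

\emph{(c) Root covers.} Let $Y\to X$ be any base change of the map $\A_P\to\A_P$ given by $m$. It is finite, Kummer, and surjective. Its \v Cech nerve is the bar construction $Y\times G^\bullet$ for the finite \'etale group scheme $G=\Hom(P^\gp,\mu_m)$ \cite[Lemma 3.3]{Illusie}. A Kummer morphism is an isomorphism on $\ol\cM^\gp\otimes\Q$. So on local schemes it changes neither the groups $\Omega^q(x)$ nor the span of the symbols. Hence
\[
E^q(Y\times G^n)=R\Gamma_h(\ul Y\times G^n,J^q_X),
\]
where $J^q_X$ is the presheaf on $\ul X$-schemes defined by $X$.

It thus suffices to show that $\Q[\ul Y\times G^\bullet]\to\Q[\ul X]$ is a resolution of $h$-sheaves on $\ul X$. Let $V$ be an aic valuation ring over $\ul X$, and let $L$ be the set of its lifts to $\ul Y$. Finite surjections are surjective on $V$-points. So $L$ is nonempty, and $G(V)$ acts transitively on it by Properties~\ref{facts}(i). The stalk of our complex at $V$ computes the group homology $H_*(G(V),\Q[L])$. This is $\Q$ in degree $0$, as $G(V)$ is finite.

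\emph{(d) Saturated morphisms $f$ with $\ul f$ an isomorphism.} This class is stable under base change, and all $Y_n$ have underlying scheme $T=\ul X$. Locally $f$ is $\Spec(A,Q)\to\Spec(A,P)$ for a saturated homomorphism $P\to Q$. Write $A$ as a filtered colimit of finitely generated $k[Q]$-algebras. Totalization commutes with filtered colimits in $\cD(k)^{\geq0}$, so we may assume $X$ is of finite type. We use noetherian induction again.

At a generic point of $X$, the map $\ol\cM_X^\gp\to\ol\cM_Y^\gp$ is injective since $f$ is exact. Its cokernel is torsion free since $f$ is saturated. Both sheaves are constant near that point. So there is a nonempty open $U\subset X$ on which $\cM_X^\gp\to\cM_Y^\gp$ has a retraction. Let $U_n$ be the preimage of $U$ in $Y_n$. The group $\cM^\gp_{Y_n}$ is the $(n+1)$-fold pushout of $\cM_Y^\gp$ over $\cM_X^\gp$. The retraction therefore splits the augmented simplicial pair $(T,U_\bullet)\to(T,U)$, and
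\[
E^q(T,U)\simeq\lim E^q(T,U_\bullet).
\]
Descent holds over the complement of $U$ by induction. Proposition~\ref{prop:localization}(i) gives descent over $X$.
\end{proof}

\begin{lemma}\label{lem:cover}
Every log scheme $X$ of finite type over $k$ has a finite log $h$-covering by basic log schemes.
\end{lemma}
\begin{proof}
We may assume that $X$ is a nowhere dense strict closed subscheme of $S=\A_P\times\A^n$, with $P$ sharp. By Hironaka's theorem, there is a proper birational map $\ul{S'}\to\ul S$ with $\ul{S'}$ smooth and with the following property. The preimages of $X$ and of the toric boundary are unions of components of a strict normal crossing divisor $D$. Give $S'$ the log structure defined by $D$. This defines a morphism $S'\to S$.

Choose a log blow-up $S_1\to S$ over which $S'\to S$ becomes integral. The scheme $\ul{S_1}$ is irreducible and birational to $\ul S$. So the base change of $S'$ to $S_1$ is proper and dominant, hence surjective. By Properties~\ref{facts}(i),(ii), the map $S'\to S$ is universally surjective. As it is proper, it is a log $h$-cover, and so is $S'\times_SX\to X$. The source of this cover is a strict closed subscheme of $S'$ supported on components of $D$. These components cover it, and with their induced log structures they are Zariski locally basic.
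\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Let $C$ be a presheaf of complexes on log schemes over $k$ which vanishes on basic log schemes and is finitary for limits with strict affine transition maps. Then the presheaves $H^i(C)$ have zero log $h$-sheafification. Indeed, any class comes Zariski locally from a log scheme of finite type, and there it dies on the covering of Lemma~\ref{lem:cover}.

By Proposition~\ref{prop:basic}, this applies to the cone of $\Omega^q\to E^q$. By Proposition~\ref{prop:Edescent}, $E^q$ is a coconnective log $h$-sheaf. Therefore
\[
R\Gamma_\lh(-,\Omega^q_\lh)\simeq E^q .
\]
This proves (i), and (ii) for basic $X$.

Let $X$ be log smooth. Both sides of (ii) satisfy strict \'etale descent, so we may assume there is a strict smooth map $X\to\A_P$ with $P$ sharp. A toric resolution of $\A_P$ gives a log blow-up $\pi\colon X'\to X$ with $X'$ locally basic. Toric singularities are rational, so $R\pi_*\cO_{X'}=\cO_X$. Moreover $\Omega^q_{X'}=\pi^*\Omega^q_X$, and $\Omega^q_X$ is locally free. Thus $R\Gamma(X,\Omega^q)\simeq R\Gamma(X',\Omega^q)$. Since $\pi$ is a covering monomorphism, $E^q(X)\simeq E^q(X')$ as well. This proves (ii).

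For (iii), let $C(X)$ be the cone of $E^q(X)\to E^q(X\times(\P^m,\P^{m-1}))$. It is a finitary log $h$-sheaf that is bounded below. By the first paragraph it suffices to show that $C(X)=0$ for basic $X$. The sheaf $\Omega^j_{\P^m}(\log\P^{m-1})$ is a sum of copies of $\cO(-j)$, so it is acyclic for $1\leq j\leq m$. The claim follows from Proposition~\ref{prop:basic} and the K\"unneth formula.
\end{proof}

\begin{corollary}
The functor $R\Gamma_\lh(-,\Omega^q_\lh)$ is representable in the category $\ul{\mathrm{logSH}}^{\mathrm{eff}}_\lh(k)$ of $S^1$-stable log $h$-motives \cite[\S4.3]{OPO}. On log smooth log schemes it is log Hodge cohomology.
\end{corollary}
\begin{proof}
The objects of this category are the $(\P^\bullet,\P^{\bullet-1})$-invariant log $h$-sheaves of spectra. Apply Theorem~\ref{thm:forms}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:forms}(ii) fails in characteristic $p>0$, because $t\mapsto t^p$ is a log $h$-cover of $\A^1$ that kills $dt$.
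\end{remark}

\end{document}
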